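# Bridge-assisted electron transfer outside the band. Exact distance laws for a random matrix bridge.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the donor/acceptor coupling and the transfer rate depend on the length $N$ of a Wegner bridge, a tight-binding chain with an $n\times n$ Gaussian matrix of strength $\sigma$ at each site. The tunnelling energy lies outside the band and $n$ is large. If $\kappa$ is the decay coefficient of the averaged Green function, the coupling in a typical bridge decays with the smaller coefficient $\gamma$ given by $\sinh^2\gamma=\sinh^2\kappa-\frac{\sigma^2}{4}\coth\kappa$. The averaged rate falls as $e^{-2\gamma N}$ up to an explicit length proportional to $n$, and with half that decay constant beyond it. We also obtain all positive moments of the rate and the upper tail of the coupling. The results are proved for every $\sigma>0$, uniformly in $N$.

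## 1. Introduction

Long-range electron transfer (ET) underlies charge separation in photosynthesis and respiration, and conduction through molecular wires [1]. Usually the donor and acceptor levels lie outside the band of the bridge, and the electron passes by superexchange [2]. The coupling then falls exponentially with the number of bridge units, and its decay coefficient is the quantity compared with experiment.

Gudowska-Nowak, Papp and Brickmann [3] included disorder by describing the bridge with Wegner's $n$-orbital model [4,5]. They took $n=\infty$, where the coherent potential approximation (CPA) is exact, and read a decay coefficient from the averaged Green function. This leaves two questions open. The rate is quadratic in the coupling, so the averaged amplitude does not determine it. Also, taking $n=\infty$ first removes the rare bridge states that a long chain may contain.

Much has since been learned about this chain. Drogin [6] determined its largest Lyapunov exponent and proved that the smallest positive one is at least $c/n$. Yin [7] treated its localization scale at arbitrary coupling. For a continuum relative, with complex matrix white noise, Fyodorov and Le Doussal [8] found the density of states with its tail, and Grabsch [9] found all Lyapunov exponents. The large-$n$ limit of the smallest exponent in [9] is the closest earlier result to ours, and it is the continuum limit of (10) below. For scalar barriers, it is known that weak disorder helps tunnelling [10], and that resonances can dominate the mean transmission [11].

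Here we obtain the tunnelling exponent of the lattice model at arbitrary disorder, for both real and complex matrices. We also find the distance law of the averaged rate and of all its moments, which [3,6,8,9] do not give. The proofs use fractional moments [12], the explicit density of the Schur complements [13], and tilting by spherical integrals [14]. A large deviation principle for the top eigenvalue of a chain of fixed length is already contained in [15]. We need it as a tool, with boundary terms, and derive that form directly.

Sections 2 and 3 define the coupling and the rate and state the results. Section 4 treats a typical bridge, Section 5 the cost of a resonance, and Section 6 the averaged rate.

## 2. Effective coupling and Green function of the bridge.

The bridge has $N\ge2$ sites with $n$ orbitals each. With the hopping as the unit of energy,

$$(H\psi)_x=\psi_{x-1}+\psi_{x+1}+V_x\psi_x,\qquad \psi_0=\psi_{N+1}=0. \tag{1}$$

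The $V_x$ are independent real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices. Their density is proportional to $\exp(-M\,{\rm tr}V^2/2\sigma^2)$, where $M=\beta n/2$.

Let $G=(E-H)^{-1}$, with $n\times n$ blocks $G(x,y)$. The donor and acceptor couple to arbitrary fixed unit vectors $e_D$ at site $1$ and $e_A$ at site $N$. Up to a constant factor, the effective coupling [3] is

$$J=e_A^*\,G(N,1)\,e_D. \tag{2}$$

Write $H^S$ and $G^S$ for an isolated piece $S$ of the chain, and $P_S$ for the projection on it. For $S=[a,b]$, partitioning gives

$$\begin{aligned}G(N,1)&=G^{[b+1,N]}(N,b+1)\,G(b,a)\,G^{[1,a-1]}(a-1,1),\\ P_SGP_S&=(E-H^S-X^L-X^R)^{-1}.\end{aligned}\tag{3}$$

Here $X^L=G^{[1,a-1]}(a-1,a-1)$ acts at site $a$, and $X^R$ acts likewise at site $b$.

We write $\langle A\rangle={\rm tr}A/n$, and $\lambda(A)$ for the top of the spectrum of $A$. Constants $c,C>0$ may depend on fixed parameters, but never on $n$, $N$ or the position in the chain. An event is *negligible* if its probability is smaller than every power of $1/n$, uniformly in $N$ and the position. Four standard estimates will be used.

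*Level averaging* [16]. On a set $S$ with a fixed number of sites, write $V_x=V_x'+s$, where $s$ is the mean of all their eigenvalues. Then $s$ is Gaussian, has variance $\sigma^2/(Mn|S|)$, and is independent of everything else. Since $P_SGP_S=(A-s)^{-1}$ with $A$ Hermitian and independent of $s$,

$$\mathbb P_s(\|P_SGP_S\|>t)\le Cn^2/t,\qquad \mathbb E_s\|P_SGP_S\|^p\le Cn^2\quad(0<p<1). \tag{4}$$

*Concentration* [17]. An $L$-Lipschitz function of the $V_x$, in Hilbert–Schmidt norm, differs from its median by more than $t$ with probability at most $2e^{-Mt^2/2\sigma^2L^2}$. Resolvents are Lipschitz on the convex set $\{\lambda\le E-\delta\}$, and Lipschitz functions extend from that set. On it, matrix elements therefore concentrate with error probability $e^{-cn}$, and normalized traces with error probability $e^{-cn^2}$.

*Convexity.* For $A$ deterministic, define $h$ by $\mathbb P(\lambda(A+V)>t)=\mathbb P(Z>h(t))$, with $Z$ standard normal. Ehrhard's inequality [18] and Gaussian isoperimetry [17] give

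$$h\ \text{is concave},\qquad h(t+\delta)-h(t)\ge\delta\sqrt M/\sigma. \tag{5}$$

In particular, if the median is at most $E-c$, then $h(E\pm\delta)=(1+O(\delta/c))\,h(E)$ for $\delta\le c/2$.

*Windows.* Let $S$ run over all intervals of $m$ sites, intersected with the chain. Each site lies in $m$ of them and each bond in $m-1$. Averaging the quadratic forms gives

$$\lambda(H)\le\sup_S\lambda(H^S)+2/m. \tag{6}$$

## 3. Kinetic rate. Distance laws.

The golden-rule rate is proportional to $|J|^2$. Its average is infinite because of poles, so we give the two contact orbitals a fixed width $\Gamma>0$. Let $\mathbf g$ be the $2\times2$ matrix of $G$ between these orbitals. The electronic factor of the rate is then the Landauer transmission

$$T=\frac{\Gamma^2|J|^2}{|\det(1+i\Gamma\mathbf g/2)|^2}. \tag{7}$$

It is the squared modulus of an entry of the unitary matrix $(1-i\Gamma\mathbf g/2)(1+i\Gamma\mathbf g/2)^{-1}$. Hence

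$$\Gamma^2|J|^2(1+\Gamma\|\mathbf g\|/2)^{-4}\le T\le\min(1,\Gamma^2|J|^2). \tag{8}$$

Outside the band, the CPA equation of [3] has the parametric form

$$E=w+w^{-1}+\sigma^2g,\qquad w=e^\kappa,\qquad g=\frac1{2\sinh\kappa}. \tag{9}$$

The minimum of the right side over $\kappa>0$ is the band edge $E_+$. We fix $E>E_+$ and take the larger root $\kappa$, which is the decay coefficient of [3]. Energies below $-E_+$ follow by symmetry. Define $\gamma\in(0,\kappa)$ by

$$\boxed{\ \sinh^2\gamma=\sinh^2\kappa-\frac{\sigma^2}{4}\coth\kappa\ } \tag{10}$$

The right side equals $\frac12\sinh\kappa\,dE/d\kappa$, so it is positive.

The cost of a resonance is described by an action on $q\in(0,\infty)^m$:

$$\Phi(q)=\sum_{x=1}^m\Big[Eq_x-\frac{\sigma^2q_x^2}2-\log q_x-1\Big]-\frac{q_1+q_m}{w}-\sum_{x=1}^{m-1}\max_{|t|<1}\Big[2t\sqrt{q_xq_{x+1}}+\log(1-t^2)\Big]. \tag{11}$$

Each maximum equals $d-1-\log\frac{1+d}2$, with $d=\sqrt{1+4q_xq_{x+1}}$. Write $g$ also for the constant vector, and let $r$ range over probability vectors. Set

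$$I_m=\min_r\max_{t\ge0}\,[\Phi(g+tr)-\Phi(g)],\qquad I=\inf_mI_m. \tag{12}$$

With $\tau=\sigma^2g^2$,

$$\frac{(E-E_+)^2}{2\sigma^2}\le I\le I_1=\frac{\tau^{-1}-\tau}{2}+\log\tau. \tag{13}$$

The value of $I_1$ is elementary, and the lower bound is proved in Section 5.

**Theorem.** *For every $\varepsilon>0$ and $p>0$ there are $C,n_0,N_0$ such that the following hold for all $n\ge n_0$.*

**(A)** *Typical coupling. For all $N$,*
$$\mathbb P\big(\,\big|\log|J|+\gamma N\big|>\varepsilon N+C\log n\big)\le\varepsilon .$$

**(B)** *Resonant tail. For all $N\ge N_0$ and $v\ge\varepsilon(n+N)$,*
$$\big|\log\mathbb P(|J|\ge e^{-\gamma N+v})+MI+v\big|\le\varepsilon v .$$

**(C)** *Averaged rate. For all $N$,*
$$\big|\log\mathbb E\,T^p+\Lambda\big|\le\varepsilon\Lambda+C\log n,\qquad \Lambda=\min\{2p\gamma N,\ MI+\gamma N\}.$$

No upper limit is placed on $N$, so these laws also cover $N\to\infty$ at fixed large $n$.

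## 4. Transition through a typical chain. Decay coefficient.

*One site.* Let $R$ be deterministic, with $C^{-1}\le R\le C$, $\langle R\rangle\to g$ and $\langle R^2\rangle\to\alpha<\sigma^{-2}$. Put $\mathcal G=(R^{-1}+\sigma^2g-V)^{-1}$. We claim that $0<\mathcal G\le C'$ except with probability $e^{-cn}$. We also claim that, for deterministic bounded $B$ and unit vectors $u$, in probability

$$\langle B(\mathcal G-R)\rangle\to0,\qquad u^*\mathcal G^2u-\frac{u^*R^2u}{1-\sigma^2\alpha}\to0,\qquad \langle\log R-\log\mathcal G\rangle\to\frac{\sigma^2g^2}2. \tag{14}$$

Set $A=-R^{-1}$ and $z(\omega)=\omega+\sigma^2\langle(\omega-A)^{-1}\rangle$. Let $\xi$ be a Gaussian vector with covariance $1/n$. On the unit sphere, the increments of $u^*Vu$ have no greater variance than those of $2\sigma{\rm Re}\,\xi^*u$, because $1-|u^*u'|^2\le2(1-{\rm Re}\,u^*u')$. The Sudakov–Fernique comparison and completion of the square give

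$$\mathbb E\lambda(A+V)\le\mathbb E\max_u\,[u^*Au+2\sigma{\rm Re}\,\xi^*u]\le z(\omega),\qquad\omega>\lambda(A).$$

Now $z(0)\to\sigma^2g$ and $z'(0)\to1-\sigma^2\alpha>0$. Taking $\omega$ slightly negative and using concentration proves the bound on $\mathcal G$.

Pass to a subsequence on which the spectral measure of $A$ converges. For ${\rm Im}\,z>0$, the deformed semicircle law [19] states that every deterministic matrix element of $(z-A-V)^{-1}-(\omega(z)-A)^{-1}$ tends to zero in probability. Here $\omega(z)$ is the inverse of the limiting $z(\omega)$ with $\omega\sim z$ at infinity.

With probability tending to one, both terms are analytic and bounded near $[\sigma^2g,\infty)$. By Vitali's theorem the convergence extends, with derivatives, to $z=\sigma^2g$, where $\omega=0$ and $\omega'=(1-\sigma^2\alpha)^{-1}$. This gives the first two limits in (14). The third follows by integration from infinity, since $\langle(\omega-A)^{-1}\rangle$ has the primitive $\langle\log(\omega-A)\rangle+\frac{\sigma^2}2\langle(\omega-A)^{-1}\rangle^2$ in $z$.

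*A finite piece in the effective medium.* Let $\tilde H_m$ be the infinite chain with potentials $V_x$ on $[1,m]$ and $\sigma^2g$ elsewhere. Its resolvent starts from $\tilde G_0(x,y)=gw^{-|x-y|}$. With $R=\tilde G_{m-1}(m,m)$ and $V=V_m$,

$$\tilde G_m(x,y)=\tilde G_{m-1}(x,y)+\tilde G_{m-1}(x,m)R^{-1}(\mathcal G-R)R^{-1}\tilde G_{m-1}(m,y),$$

and $\tilde G_m(m+1,m+1)=w^{-1}+w^{-2}\mathcal G$. Positivity of the resolvent is preserved when $\mathcal G>0$. By (14), the normalized traces are unchanged in the limit, while $\langle\tilde G_m(m+1,m+1)^2\rangle\to a_m$, where

$$a_0=g^2,\qquad a_m=\frac{\coth\kappa}{w^2}+\frac{a_{m-1}}{w^4(1-\sigma^2a_{m-1})}. \tag{15}$$

By (10), the fixed points of this increasing map are $\sigma^{-2}(1-e^{-2\kappa\pm2\gamma})$. The value $a_0$ is the fixed point of the map with $\sigma^2$ replaced by zero, and lies below both. Hence $a_m$ increases to the smaller one, $a$, which satisfies

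$$w^2(1-\sigma^2a)=e^{2\gamma}.$$

In particular, (14) applies at every step.

Eliminating the medium leaves $H_m^\circ$, the chain on $[1,m]$ with $1/w$ added at each end. Its resolvent is the restriction of $\tilde G_m$. For fixed $m$, we have obtained, in probability,

$$\langle\tilde G_m(x,y)\rangle\to gw^{-|x-y|},\qquad \tfrac1n\log\det(E-H^\circ_m)\to\Phi(g). \tag{16}$$

Indeed, the second limit is $\frac12m\sigma^2g^2-m\log g-(m-1)\log(1-w^{-2})$ by (14). This equals $\Phi(g)$, since the maximizers in (11) are then $t=1/w$.

The same induction works at any $E'\in(E_+,E)$, where the medium potential is larger. Thus $\lambda(\tilde H_m)<E'$ with probability tending to one. Put $c_0=(E-E_+)/2$, and apply concentration and (6). Any chain with at most $n$ consecutive random sites, cut or continued by the medium, has $\lambda\le E-c_0$ except with probability $e^{-cn}$. On this event the Combes–Thomas bound [20] gives $\|G(x,y)\|\le Ce^{-c|x-y|}$.

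*Locality in a long chain.* Take a bridge of any length, possibly continued on the right by the medium. Let $S$ be a fixed number of consecutive sites. Outside a negligible event:

1. $C_0^{-1}\le P_SGP_S\le C_0$, with $C_0$ depending only on $E$ and $\sigma$.
2. If $k$ is fixed and the chain extends at least $k$ sites on both sides of $S$, replacing everything farther away by the medium changes $P_SGP_S$ by at most $Ce^{-ck}+1/n$.

To see this, remove the random sites farther than $(\log n)^2$ from $S$. The change in $P_SGP_S$ is a sum of at most four terms. Each is a block of $G$ at the removed boundary sites, multiplied on both sides by resolvent blocks of the shortened chain of size $Ce^{-c(\log n)^2}$. By (4), it is below $1/n$ outside a negligible event. The shortened chain has the gap $c_0$ and bounded potentials, which gives property 1. The same formula, with the cut at distance $k$, gives property 2.

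*The recursion.* Define $X_0=0$, $y_0=e_D$ and

$$X_x=(E-V_x-X_{x-1})^{-1},\qquad y_x=X_xy_{x-1}.$$

Then $y_x=G^{[1,x]}(x,1)e_D$ and $J=e_A^*y_N$. We follow the vector $\phi_x=R_xy_x$, where $R_x=(w-X_x)^{-1}$. With $\mathcal G_x=(R_{x-1}^{-1}+\sigma^2g-V_x)^{-1}$, equation (9) gives

$$R_x=w^{-1}+w^{-2}\mathcal G_x,\qquad \frac{|\phi_x|^2}{|\phi_{x-1}|^2}=\frac{y_{x-1}^*\mathcal G_x^2y_{x-1}}{w^2\,y_{x-1}^*R_{x-1}^2y_{x-1}}. \tag{17}$$

The matrix $R_x$ is the Green function at site $x+1$ when $[1,x]$ is continued by the medium. So $C_0^{-1}\le R_x\le C_0$ outside a negligible event. For any $\eta>0$ and $x\ge x_0(\eta)$, locality and concentration also give $|\langle R_x\rangle-g|\le\eta$ and $|\langle R_x^2\rangle-a|\le\eta$, again outside a negligible event.

Since (14) holds along every sequence of matrices and vectors, its error is uniformly small over these $R$ when $\eta$ is small and $n$ is large. Moreover, $V_x$ is independent of $(R_{x-1},y_{x-1})$. The ratio in (17) is therefore close to $[w^2(1-\sigma^2a)]^{-1}=e^{-2\gamma}$, whatever the direction of $y_{x-1}$. Writing $\zeta_x=\log(|\phi_x|/|\phi_{x-1}|)$ and using concentration, we conclude that

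$$|\zeta_x+\gamma|>\varepsilon\ \text{ is negligible for }x>x_0(\varepsilon). \tag{18}$$

The norms of $X_x$ and $\mathcal G_x$ have the tail (4). The matrices $\mathcal G_x^{-1}$ and $R_{x-1}^{-1}$ are affine in $V_x$ and $X_{x-1}$. Hence $\mathbb E\zeta_x^2\le C(\log n)^2$ for all $x$, and $\mathbb E|\zeta_x+\gamma|\le2\varepsilon$ for $x>x_0$. Summing and applying Markov's inequality proves (A) with $|y_N|$ in place of $|J|$.

*Overlap with a given orbital.* For $x\ge2$, let $\mathcal E_x$ be the event that $X_{x-2}$, $X_{x-1}^{\pm1}$ and $X_x^{\pm1}$ have norm at most $C$. For $C$ large its complement is negligible. For every unit vector $u$,

$$\mathbb P\big(\mathcal E_x,\ |u^*y_x|\le n^{-3}|y_x|\ \big|\ X_x\big)\le C/n. \tag{19}$$

To prove this, condition also on $X_1,\dots,X_{x-2}$. The density of $X=X_{x-1}$ is then proportional to

$$|\det X|^{-\beta(n-1)-2}\exp\Big\{-\frac{M}{2\sigma^2}\big[{\rm tr}(E-X_{x-2}-X^{-1})^2+{\rm tr}(E-X-X_x^{-1})^2\big]\Big\}.$$

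Near $\mathcal E_x$, its logarithm has gradient $O(n^{3/2})$. Shifts of Hilbert–Schmidt norm at most $n^{-2}$ therefore change it by a factor $1+o(1)$.

Let $u'$ and $y'$ be the unit vectors along $X_xu$ and $y_{x-2}$, with phases chosen so that $u'^*y'\ge0$. The event in (19) implies $|u'^*Xy'|\le C'n^{-3}$. The normalized Hermitian matrix $Y\propto u'y'^*+y'u'^*$ has $u'^*Yy'\ge2^{-1/2}$. So the translates of the event by $3jC'n^{-3}Y$, for integers $0\le j\le n/3C'$, are disjoint. Each has at least half the probability of the original event, which proves (19).

Taking $u=e_A$ and $x=N$ completes the proof of (A).

*Moments.* For every $\varepsilon,\delta>0$,

$$\mathbb E\|G(N,1)\|^p\le n^Ce^{-p(\gamma-\varepsilon)N}\qquad(0<p<1), \tag{20}$$

$$\mathbb E\big[\|G(N,1)\|^p;\ \lambda(H)\le E-\delta\big]\le n^Ce^{-p(\gamma-\varepsilon)N}\qquad(p>0). \tag{21}$$

Take $\ell=\lceil K\log n\rceil$ and apply (18) to all $n$ basis vectors. Outside a negligible event,

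$$\|G^{[1,\ell]}(\ell,1)\|\le C\sqrt n\,e^{-(\gamma-\varepsilon/2)\ell}.$$

Let $\mu(N)$ be the left side of (20), with $\mu(0)=1$. Hölder's inequality and (4) control the negligible event, so $\mu(\ell)\le C\sqrt n\,e^{-p(\gamma-\varepsilon/2)\ell}$. Using (3) with $a=b=\ell+1$, and averaging first over $V_{\ell+1}$, gives

$$\mu(N)\le Cn^2\mu(\ell)\,\mu(N-\ell-1).$$

For $K$ large, $Cn^2\mu(\ell)\le e^{-p(\gamma-\varepsilon)(\ell+1)}$. Iterate, and bound the last piece by (4). This proves (20). The proof of (21) is the same, with $\|G\|\le1/\delta$ in place of (4), because each subchain inherits the condition $\lambda\le E-\delta$.

## 5. Rare bridge states. Cost of a resonance.

Fix $m$, and write $H^\circ=H_m^\circ$ and $\lambda^\circ=\lambda(H^\circ)$. For large $n$ the median of $\lambda^\circ$ is at most $E-c_0$. We first show that

$$\mathbb P(\lambda^\circ>E-\delta)\le e^{-MI(1-C\delta)+o(n)},\qquad 0<\delta\le c_0/2, \tag{22}$$

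with $C$ independent of $m$.

Let $Y_q$ be the density of $q=(|\psi_x|^2)_{x\le m}$ under the measure

$$(M/\pi)^{Mm}e^{-M\psi^*(E-H^\circ)\psi}\,d\psi .$$

Its total mass is $\det(E-H^\circ)^{-\beta/2}$ when $\lambda^\circ<E$. The average over $V$ contributes $\exp(\frac12M\sigma^2\sum q_x^2)$. The real overlaps of successive unit vectors are independent, with density proportional to $(1-t^2)^{M-3/2}$. Laplace's method gives, uniformly on compact sets,

$$\mathbb EY_q=e^{-M\Phi(q)+o(n)}. \tag{23}$$

*Upper bound.* By (5),

$$\mathbb P(\lambda^\circ>E)\le2\,\mathbb P(E-2\delta<\lambda^\circ\le E-\delta).$$

Within the last event, we may assume that both limits in (16) hold up to any fixed small error, at a cost $e^{-cn^2}$.

Fix such an $H^\circ$, with top eigenvector $\chi$, and put $r_x=|\chi_x|^2$. Let $t$ maximize $\Phi(g+tr)$. It is bounded by a constant $t_*$ independent of $r$, because of the quadratic term in (11).

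The normalized measure of $\psi$ is Gaussian, with covariance $(E-H^\circ)^{-1}/n$. It gives probability at least $1/2$ to the symmetric set where all $|\psi_x|^2-g$ and $\psi_x^*\chi_x$ are small. By symmetry and Jensen's inequality, the translate of this set by $\sqrt t\chi$ has probability at least

$$\tfrac12e^{-Mt(E-\lambda^\circ)}\ge\tfrac12e^{-2M\delta t_*}.$$

On the translate, $q$ is close to $g+tr$. It thus lies in the deterministic compact set

$$\Sigma=\{q:\ g/2\le q_x\le g+t_*+1,\quad \Phi(q)\ge\Phi(g)+I_m-\varepsilon\}.$$

Consequently $\int_\Sigma Y_q\,dq\ge\frac12e^{-M(\Phi(g)+\varepsilon+2\delta t_*)}$. Apply Markov's inequality and (23), and then let $\varepsilon,\delta\to0$. This gives $\mathbb P(\lambda^\circ>E)\le e^{-MI_m+o(n)}$. Since $I_m\ge I$, (5) now gives (22).

*Lower bound.* Let $\hat H$ be the chain on $[1,m]$ with fixed, bounded Hermitian terms $X^L,X^R$ at its ends, and let $\hat G=(E-\hat H)^{-1}$. Call the pair $\eta$-*admissible* if, with probability at least $1/2$,

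$$0<\hat G\le C_0,\qquad|\langle\hat G(x,y)\rangle-gw^{-|x-y|}|\le\eta\quad\text{for all }x,y.$$

We show that for every $\varepsilon$ there is $\eta$ such that, for large $n$ and all such pairs,

$$\mathbb P(\lambda(\hat H)>E)\ge e^{-M(I_m+\varepsilon)}. \tag{24}$$

Tilt the law of the potentials by $Y_q/\mathbb EY_q$. Under the tilted law,

$$V_x=V_x^0+\sigma^2\psi_x\psi_x^*.$$

Here $V^0$ has the original law. The vector $\psi$ is independent of $V^0$, and has weight $\exp(2M\sum{\rm Re}\,\psi_x^*\psi_{x+1})$ on the spheres $|\psi_x|^2=q_x$.

The successive real overlaps concentrate at the maximizers $t_x$ in (11), and the remaining directions are uniform. Hence $\psi_x^*\psi_y\to Q_{xy}$, where $Q$ is symmetric and $Q_{xy}=\sqrt{q_xq_y}\,t_x\cdots t_{y-1}$ for $x\le y$.

Let $G^0$ be the resolvent of either $H^\circ$ or $\hat H$, formed with $V^0$. Since the law of $\psi$ is rotation invariant, the $m\times m$ matrix

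$$\Theta_{xy}=\sigma^2\psi_x^*G^0(x,y)\psi_y$$

is within $O(\eta)+o(1)$ of $\bar\Theta_{xy}=\sigma^2gw^{-|x-y|}Q_{xy}$. This holds for both operators together, with tilted probability at least $1/3$.

Choose $r$ optimal in (12), and put $q=g+tr$. At $t=0$ we have $\|\bar\Theta\|\le\sigma^2g^2\coth\kappa<1$, by (10). The diagonal entries are $\sigma^2gq_x$, so $\|\bar\Theta\|$ diverges as $t\to\infty$. Fix $t$ with $\|\bar\Theta\|=1-\delta$, and take $\eta$ small compared with $\delta$.

Then $1-2\delta\le\|\Theta\|\le1-\delta/2$, and both perturbed operators remain below $E$. For the perturbed resolvent, the matrix corresponding to $\Theta$ is $\Theta(1-\Theta)^{-1}$. Since $q_x\le1/\sigma^2g$, this forces

$$\lambda(\hat H)\ge E-C\delta.$$

The perturbation multiplies $\det(E-H^\circ)$ only by $\det(1-\Theta)$. Also, $\log Y_q$ is $Cn$-Lipschitz in $q$ when the potentials are bounded, so $Y_q$ is at most $Cn^m$ times its total mass. By (16), we may thus add the condition $Y_q\le e^{-M\Phi(g)+o(n)}$ to our event.

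Removing the tilt with (23) gives

$$\mathbb P(\lambda(\hat H)\ge E-C\delta)\ge e^{-M[\Phi(q)-\Phi(g)]-o(n)}\ge e^{-MI_m-o(n)}.$$

Now (5), with $\delta$ small, proves (24).

The pair $X^L=X^R=1/w$ is admissible, and for it the median is at most $E_++o(1)$. Comparing (24) with (5) proves the lower bound in (13).

*Tuning the resonance.* By (5), the density of $\lambda(\hat H)$ on $[E-c,E]$ is at least $\mathbb P(\lambda(\hat H)>E)$. For $0<\theta\le c$, the event

$$\theta/2\le E-\lambda(\hat H)\le\theta$$

therefore has probability at least $\frac12\theta e^{-M(I_m+\varepsilon)}$.

Write $V_x=V_x'+s$ as in (4), and integrate over $s$ first. The part of this event with some $\|V_x'\|>K$ has probability at most $Cn\theta e^{-cnK^2}$. We discard it by taking $K$ large. On the remaining part, $s$ and all the potentials are bounded.

The three-term recurrence, run from the right end, now gives $\|\hat G(x,y)\|\le C\|\hat G(m,y)\|$ for $x\ge y$. Run from the left end in the second index, it gives $\|\hat G(m,y)\|\le C\|\hat G(m,1)\|$. Thus, for every $0<\theta\le c$,

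$$\mathbb P\big(\|\hat G\|\le2/\theta,\ \ \|\hat G(m,1)\|\ge c/\theta\big)\ge\tfrac14\theta\,e^{-M(I_m+\varepsilon)}. \tag{25}$$

## 6. Resonant transfer. Averaged rate.

*Upper bounds.* For $0<p<1$, $\varepsilon>0$ and $\delta$ small enough,

$$\mathbb E\big[\|G(N,1)\|^p;\ \lambda(H)>E-\delta\big]\le n^Ce^{-M(I-\varepsilon)}e^{-p(\gamma-\varepsilon)N}. \tag{26}$$

Indeed, by (6), some window $S$ of at most $m=\lceil2/\delta\rceil$ sites has $\lambda(H^S)>E-2\delta$. Write $H^S=H'+s$. Then either $\lambda(H')>E-3\delta$ or $|s|>\delta$.

Use (3) for this window and integrate over $s$. By (4) and Hölder's inequality, the middle factor contributes at most

$$Cn^2\big(\mathbf 1\{\lambda(H')>E-3\delta\}+e^{-cn^2}\big).$$

This is independent of the two outer factors, to which (20) applies. Finally,

$$\mathbb P(\lambda(H')>E-3\delta)\le\mathbb P(\lambda(H_m^\circ)>E-4\delta)+e^{-cn^2}.$$

Using (22), summing over the at most $N+m$ windows and adjusting $\varepsilon$ gives (26).

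For (C), use $T\le\min(1,\Gamma^2|J|^2)$. If $p\le1/2$, apply (20) with an exponent just below $2p$. If $p>1/2$, apply (21) with exponent $2p$, and (26) with an exponent just below $1$. This proves the upper bound on $\mathbb ET^p$.

For (B), Markov's inequality with (21) and (26) gives, for any $k>0$, $p'<1$ and $\varepsilon'>0$,

$$\mathbb P(|J|\ge e^{-\gamma N+v})\le n^Ce^{k(\varepsilon'N-v)}+n^Ce^{-M(I-\varepsilon')+\varepsilon'N-p'v}.$$

Since $v\ge\varepsilon(n+N)$, the required bound follows by taking $\varepsilon'$ and $1-p'$ small and $k$ large.

*Lower bounds.* By (A) and (4), with probability at least $1/2$ we have $|J|\ge n^{-C}e^{-(\gamma+\varepsilon)N}$ and $\|\mathbf g\|\le n^3$. Then (8) gives

$$\mathbb ET^p\ge n^{-C}e^{-2p(\gamma+\varepsilon)N}. \tag{27}$$

This already suffices for (C) when $N$ is bounded.

For $N\ge N_0$, choose $m$ with $I_m\le I+\varepsilon$, and place a block of $m$ sites at the centre of the bridge. By (3),

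$$J=y_R^*\,\hat G(m,1)\,y_L,$$

where $y_L$ and $y_R$ are $e_D$ and $e_A$ propagated through the two isolated outer pieces.

Let $\mathcal F_L$ be the event that the left piece satisfies $\mathcal E_x$ at its last site, has $\|G(1,1)\|\le C$, and obeys

$$\big|\log|y_L|+\gamma N/2\big|\le\varepsilon N+C\log n.$$

Define $\mathcal F_R$ symmetrically. By Section 4, each event has probability at least $0.999$. By locality and (16), the pair $(X^L,X^R)$ is $\eta$-admissible with probability tending to one, provided $N_0$ is large. So, with probability at least $1/2$, the pair is admissible and

$$\mathbb P(\mathcal F_L\,|\,X^L)\ge0.9,\qquad\mathbb P(\mathcal F_R\,|\,X^R)\ge0.9.$$

Fix such a pair, and fix central potentials in the event (25). The two outer pieces remain conditionally independent. Apply (19) to $y_L$, with $u$ the top right singular vector of $\hat G(m,1)$. Then apply it to $y_R$, with $u$ along $\hat G(m,1)y_L$. With conditional probability at least $1/2$, both $\mathcal F_L$ and $\mathcal F_R$ hold and $|J|\ge cn^{-6}|y_L||y_R|/\theta$.

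The donor entry of $\mathbf g$ is that of the isolated left piece plus $y_L^*\hat G(1,1)y_L$, and similarly for the acceptor. Altogether, with probability at least $c\,\theta e^{-M(I+2\varepsilon)}$,

$$|J|\ge n^{-C}e^{-(\gamma+2\varepsilon)N}/\theta,\qquad\|\mathbf g\|\le C+n^Ce^{-(\gamma-2\varepsilon)N}/\theta. \tag{28}$$

The choice $\theta=cn^{-C}e^{-2\varepsilon N-v}$ proves the lower bound in (B), after $\varepsilon$ is made small. The choice $\theta=ce^{-\gamma N}$ gives $T\ge n^{-C}e^{-12\varepsilon N}$ by (8), and hence

$$\mathbb ET^p\ge n^{-C}e^{-M(I+2\varepsilon)-\gamma N-12p\varepsilon N}.$$

Together with (27), this completes (C) and the proof of the theorem. ∎

## 7. Conclusions

Outside the band, the coupling in a typical bridge decays with the coefficient $\gamma$ of (10). By (A) and (20), $\gamma$ is also the large-$n$ limit of the decay rate of $\|G(N,1)\|$, which is the smallest positive Lyapunov exponent of the chain. If $2\cosh\kappa_0=E$ defines the coefficient of the clean bridge, then

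$$\gamma<\kappa<\kappa_0 .$$

Noise therefore helps superexchange at every strength for which $E$ stays outside the band, and the averaged amplitude of [3] underestimates the effect. At weak noise,

$$\kappa_0-\kappa\simeq\frac{\sigma^2}{4\sinh^2\kappa_0},\qquad\kappa_0-\gamma\simeq\frac{3\sigma^2}{8\sinh^2\kappa_0}.$$

For $\sigma=1$ and $E=19/6$, the formulas give $\kappa=\log2\approx0.69$, whereas $\sinh^2\gamma=7/48$ and $\gamma\approx0.37$. At the band edge, $\kappa$ ends in a cusp at a positive value, while $\gamma$ vanishes as $(E-E_+)^{1/4}$. For small $\kappa$, (10) becomes $\gamma^2=\kappa^2-\sigma^2/4\kappa$, in agreement with [9].

The averaged rate obeys a different law. To leading order in the exponent,

$$\mathbb ET\approx\begin{cases}e^{-2\gamma N},&\log n\ll N\le N_c,\\ e^{-\gamma N_c}\,e^{-\gamma N},&N\ge N_c,\end{cases}\qquad N_c=\frac{\beta nI}{2\gamma}.$$

Beyond $N_c$, its order is attained by bridges with one localized state near the centre, tuned to within about $e^{-\gamma N}$ of the tunnelling energy. An ensemble of molecules therefore shows a decay constant that drops by a factor of two, while a typical single molecule keeps the value $2\gamma$. At equal $n$, $\sigma$ and $E$, the crossover length is twice as large for complex as for real potentials.

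The theorem concerns the electronic factor, Gaussian disorder, large $n$ and a fixed energy outside the band. It does not give prefactors or $1/n$ corrections, and $I$ is given by the variational formula (12) rather than in closed form.

## References

1. R. A. Marcus and N. Sutin, Biochim. Biophys. Acta **811** (1985) 265.
2. H. M. McConnell, J. Chem. Phys. **35** (1961) 508.
3. E. Gudowska-Nowak, G. Papp and J. Brickmann, arXiv:cond-mat/9709334.
4. F. Wegner, Phys. Rev. B **19** (1979) 783.
5. P. Neu and R. Speicher, J. Stat. Phys. **80** (1995) 1279.
6. R. Drogin, arXiv:2608.22543.
7. J. Yin, arXiv:2611.09776.
8. Y. V. Fyodorov and P. Le Doussal, arXiv:2610.27154.
9. A. Grabsch, arXiv:2611.34455.
10. V. Freilikher, M. Pustilnik and I. Yurkevich, arXiv:cond-mat/9502115; J. M. Luck, arXiv:cond-mat/0309341.
11. I. M. Lifshitz and V. Ya. Kirpichenkov, Sov. Phys. JETP **50** (1979) 499.
12. M. Aizenman, J. Schenker, R. Friedrich and D. Hundertmark, Commun. Math. Phys. **224** (2001) 219.
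13. J. Schenker, Commun. Math. Phys. **290** (2009) 1065. Related shift arguments appear in R. Drogin, arXiv:2508.05802.
14. A. Guionnet and J. Husson, Ann. Probab. **48** (2020) 1436.
15. A. Guionnet, J. Husson and J. Reker, arXiv:2512.15953.
16. F. Wegner, Z. Phys. B **44** (1981) 9.
17. M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, Providence, 2001).
18. A. Ehrhard, Math. Scand. **53** (1983) 281.
19. L. A. Pastur, Theor. Math. Phys. **10** (1972) 67; Y. He, A. Knowles and R. Rosenthal, Probab. Theory Relat. Fields **171** (2018) 203.
20. J. M. Combes and L. Thomas, Commun. Math. Phys. **34** (1973) 251.
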